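# Hamiltonian simulation with local sparsity and optimal query depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for sparse Hamiltonian simulation whose cost depends on the lengths $d_j$ of the individual rows, and which makes optimal use of parallel queries. With $p$ queries per round, the number of rounds is
$$O\Big(r(\tau_1)+\sqrt{\tau_\infty\, r(\tau_2^2/\tau_\infty)/p}\Big),\qquad r(x):=x+\frac{\log(1/\epsilon)}{\log(e+\log(1/\epsilon)/x)},$$
where $\epsilon$ is the error, and $\tau_1,\tau_2,\tau_\infty$ bound the mean, root mean square and maximum of $t\sqrt{d_jd_k}\,|H_{jk}|$ along any row. For $p=1$ and equal row lengths this is the best known query complexity. It is polynomially smaller for suitable irregular Hamiltonians, and parallel queries reduce it by a further factor of up to $\sqrt p$. We prove a lower bound that matches in all five parameters.

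## I. Introduction

Simulating quantum dynamics was the first task proposed for quantum computers [1,2], and it is now a subroutine of many other algorithms. In the sparse version of the problem [3], oracles give the positions and values of the nonzero entries of a Hamiltonian $H$, of which there are at most $d$ per row. The aim is to implement $e^{-iHt}$ within error $\epsilon$ using few queries.

One line of algorithms is based on a quantum walk [4,5], applied for a superposition of different numbers of steps [6]. Berry and Novo [7] corrected the weightings in this superposition, and obtained query complexity
$$O\Big(\tau\frac{\log\log\tau}{\log\log\log\tau}+L\Big),\qquad \tau:=td\|H\|_{\max},\quad L:=\log(1/\epsilon).$$
Quantum signal processing [8,9] reduces this to $O(r(\tau))$, where
$$r(x):=x+\frac{L}{\log(e+L/x)}.$$
That is optimal in terms of $\tau$, so later improvements have replaced $\tau$ by smaller quantities.

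Let $\eta$ bound the Euclidean norm of every row, and let $\mu$ bound every entry. Low [10] achieved $t\eta\sqrt d$ up to subpolynomial factors. These factors were recently removed by Li and Wang [11], by Low [12], and by Berry, Rawat, Simon and Low [13]. The strongest of these results is [13, Table 1]
$$O\Big(t\eta\sqrt d+\sqrt{td\mu\, r_\mu}+r_\mu\Big),\qquad r_\mu:=\frac{L}{\log(e+\mu L/(\eta^2t))},\tag{1}$$
with a matching lower bound in these parameters.

Two costs remain in Eq. (1). Every row is charged as though it were the longest, and all queries are made one after another. On the second point, Zhang, Wang and Ying [14] gave parallel algorithms for Hamiltonians with additional structure, and Chia *et al.* [15] showed that depth $\Omega(t)$ is needed in general. To our knowledge, the trade-off between depth, sparsity and precision has not been determined.

Here we address both costs with one algorithm. With $p$ queries per round, it uses
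$$O\Big(r(\tau_1)+\sqrt{\tau_\infty\,r(\nu)/p}\Big),\qquad \nu:=\tau_2^2/\tau_\infty,\tag{2}$$
rounds, where the $\tau_s$ are the row averages defined in Eq. (3) below. At constant error and $\nu\ge1$ this is $O(\tau_1+\tau_2/\sqrt p)$, which has two consequences.

- For $p=1$, the leading term $t\eta\sqrt d$ is replaced by $t\max_j(\sum_k d_k|H_{jk}|^2)^{1/2}$. This is never larger, and can be polynomially smaller.
- For equal row lengths, the number of rounds is $O(t\|H\|_1+t\eta\sqrt{d/p})$, where $\|H\|_1$ is the largest absolute row sum.

We also prove that Eq. (2) is optimal for every $p$, including its dependence on $\epsilon$.

Several ingredients come from earlier work. The circuit is the transducer circuit of Refs. [16,17]. Bounding a second moment of an entrywise encoding, and extracting the evolution from a transfer function with clock states, are ideas of Refs. [11–13]. Correcting the weightings is the idea of Ref. [7]. Our encoding adapts the multiple-try method from Monte Carlo sampling [18]. The new elements are that adaptation, a polynomial filter in place of the Cayley transform used in Refs. [11–13], and the lower bound.

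Section II specifies the problem. Section III describes the algorithm, and Section IV summarises it. Sections V and VI prove the upper and lower bounds, and Section VII concludes.

## II. Background

Row $j$ of $H$ has a list $\mathcal L_j$ of $d_j\ge1$ columns that contains all its nonzero entries. The oracles act as
$$O_F|j,\ell\rangle=|j,f(j,\ell)\rangle,\qquad O_H|j,k,z\rangle=|j,k,z\oplus H_{jk}\rangle,\qquad O_D|j,z\rangle=|j,z\oplus d_j\rangle .$$
Here $f(j,\cdot)$ is a permutation whose first $d_j$ values form $\mathcal L_j$. Inverse and controlled calls are allowed.

The first two oracles are those of Ref. [7]. The third is unnecessary when the lengths are known, for example when all equal $d$. If the nonzero entries are listed first, binary search finds their number to within a factor of two using $O(\log\log d)$ calls to $O_F$ and $O_H$. Then $O_D$ can be dispensed with at the cost of that factor.

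A *round* consists of up to $p$ simultaneous oracle calls [19]. Arbitrary unitaries that do not depend on the input are allowed between rounds. For $p=1$ the number of rounds is the query complexity. We measure error in the diamond norm, and take $0<\epsilon\le1/e$.

Define the symmetric weights $a_{jk}:=t\sqrt{d_jd_k}\,|H_{jk}|$. We are given positive numbers such that, for all $j$,
$$\frac1{d_j}\sum_k a_{jk}\le\tau_1,\qquad \frac1{d_j}\sum_k a_{jk}^2\le\tau_2^2,\qquad \max_k a_{jk}\le\tau_\infty .\tag{3}$$
By tightening redundant bounds we may assume $\nu\le\tau_1\le\tau_2\le\tau_\infty$. When every $d_j=d$, the three left sides correspond to $t\|H\|_1$, $t\eta\sqrt d$ and $td\mu$.

We use one step of oblivious amplitude amplification (OAA) [20]. If a circuit has the block $V/2$, then three uses of it or its inverse give the block $\frac32V-\frac12VV^\dagger V$. If $\|V-e^{-iHt}\|\le\xi\le1$, this block is within $5\xi$ of $e^{-iHt}$. The output states are then within $\sqrt{10\xi}$, so the error in diamond norm is at most $2\sqrt{10\xi}$.

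## III. New Algorithm

The algorithm has three parts. We encode $tH$ in an operator $E$ whose eigenvalues can be computed in $O(1)$ rounds. We use $E$ to define a step $U$, so that the evolution becomes a sum over numbers of steps. We then truncate the sum and correct the weightings. The parameters are
$$\Lambda:=e+L/\nu,\qquad \sigma_0:=\tau_1+\Lambda^{1/4}\tau_2/\sqrt p,\qquad \sigma:=4\sigma_0,\qquad \theta:=\min\Big\{\frac1{\sigma_0},\frac{p\log\Lambda}{2\tau_\infty}\Big\},$$
$$v:=r(\sigma)+\sqrt{L/\theta},\qquad \delta:=\min\Big\{\frac{\theta v}8,\frac14\log\Big(e+\frac L\sigma\Big)\Big\},\qquad M:=\lceil400(v+1)\rceil .$$
We have not optimised the constants.

**The encoding.** From row $j$ we draw $p$ independent uniform elements of $\mathcal L_j$, and select one of them, $k$, with probability proportional to $a_{jk}$. Let $\mathbf u$ be the other $p-1$ elements. We then draw $p-1$ further elements $\mathbf u'$ from $\mathcal L_k$. Define
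$$X:=\frac1p\Big(a_{jk}+\sum_i a_{ju_i}\Big),\qquad Y:=\frac1p\Big(a_{jk}+\sum_i a_{ku'_i}\Big).$$
The coherent version of this procedure is a unitary $T$ with
$$T|j\rangle|0\rangle=\sum_{k\in\mathcal L_j}\ \sum_{\mathbf u\in\mathcal L_j^{p-1}}\ \sum_{\mathbf u'\in\mathcal L_k^{p-1}}\sqrt{\frac{a_{jk}}{X\,d_j^{\,p}d_k^{\,p-1}}}\ |j,\mathbf u\rangle|k,\mathbf u'\rangle,\tag{4}$$
where $a_{jk}/X:=1$ if $X=0$. Let
$$\hat E\,|j,\mathbf u\rangle|k,\mathbf u'\rangle:=\frac{H_{kj}}{|H_{kj}|}\sqrt{XY}\ |k,\mathbf u'\rangle|j,\mathbf u\rangle,$$
with value zero if $H_{kj}=0$. This operator is Hermitian. We set $E:=T^\dagger\hat ET$, and let $J:=I\otimes|0\rangle$ append the ancillas.

**The step.** For $n\ge2$ and $\omega=e^{\pm2\pi i/n}$, define the shifted Fejér polynomials
$$f_n^\pm(z):=1+2\sum_{k=1}^{n-1}(1-k/n)\,\omega^kz^k .$$
In particular $f_2^\pm(z)=1-z$. For real $\lambda$, let
$$n_\lambda:=4\max\{1,\lceil|\lambda|/v\rceil\},\qquad w_\lambda:=\frac{|\lambda|}v\tan\frac{\pi}{n_\lambda}\le\frac{4|\lambda|}{vn_\lambda}\le1,$$
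$$F_\lambda(z):=v\big[(1-w_\lambda)(1-z)+w_\lambda f_{n_\lambda}^{\pm}(z)\big],$$
where $\pm$ is the sign of $\lambda$. Substituting $E$ for $\lambda$, we define
$$F(z):=J^\dagger F_E(z)J=vI+\sum_{k\ge1}F_kz^k,\qquad G(z):=e^{-F(z)}=\sum_{k\ge0}G_kz^k.$$
We will show that $G(1)=e^{-iHt}$, and that $G_k$ can be obtained from $k$ steps.

To define the step, take a ring of $2M+n_{\tau_\infty}$ sites with cyclic shift $C$. Let $|\phi_n^\pm\rangle:=n^{-1/2}\sum_{x=0}^{n-1}\omega^{-x}|x\rangle$. Let $V_\lambda$ be a unitary on a qubit and the ring that maps $|0\rangle$ to
$$\sqrt{1-w_\lambda}\,|0\rangle|\phi_2^+\rangle+\sqrt{w_\lambda}\,|1\rangle|\phi^\pm_{n_\lambda}\rangle .$$
With $P_\lambda$ the spectral projectors of $E$, the step is
$$U:=\sum_\lambda P_\lambda\otimes V_\lambda^\dagger(I\otimes C)V_\lambda .$$
Write $\hat J:=J\otimes|0\rangle$. For $1\le k<2M$ we have $\langle\phi_n^\pm|C^k|\phi_n^\pm\rangle=\max\{0,1-k/n\}\,\omega^k$, and hence
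$$F_k=2v\,\hat J^\dagger U^k\hat J .\tag{5}$$

**The weightings.** Let $c_k=1$ for $0\le k\le M$, $c_k=2-k/M$ for $M\le k\le2M$, and $c_k=0$ otherwise. These weightings suffice when $\delta\le1$, and in that case we put $\Delta:=0$.

When $\delta>1$, the truncation error is dominated by the factor $e^{-v(1-z)}$ in $G(z)$. This factor is a Poisson delay that does not depend on $H$, so it can be corrected. Let $\mathsf B$ act on sequences indexed by $j\ge0$ as $(\mathsf Bc)_j=c_{j+1}$, and let $\mathcal P:=e^{-v(1-\mathsf B)}$. Put $\chi_j:=1-(\mathcal Pc)_j$ for $j\le M/2$, and $\chi_j:=0$ otherwise. The correction is $\Delta:=\mathcal P^{-1}\chi$, which is real and supported on $j\le M/2$.

In both cases the operation we aim to apply is
$$V:=\sum_k(c_k+\Delta_k)G_k .$$

## IV. Summary of Algorithm

The circuit acts on a direct sum of two parts. The public part consists of $2M$ copies of the system, indexed by a clock. The private part consists of $N$ copies of the space on which $U$ acts, and starts with zero amplitude. The number $N$ is large, but does not affect the number of queries.

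Let $\tan^2(\varphi/2)=v/(2N)$. A *coupling* of a public component $x$ to a private component $b$ is the rotation
$$x\mapsto x\cos\varphi-\hat J^\dagger b\sin\varphi,\qquad b\mapsto b+\hat J\big(x\sin\varphi-(1-\cos\varphi)\hat J^\dagger b\big).\tag{6}$$
It uses no queries.

> **Algorithm 1: Hamiltonian simulation with $p$ queries per round**
>
> 1. Prepare a selector with three branches, of probabilities $1/\sqrt2$, $\|\Delta\|_2/2$ and the remainder. On the first branch, prepare the clock uniformly on $\{0,\dots,M-1\}$. On the second, prepare it in $|0\rangle$. On the third, set a failure flag.
> 2. For $s=0,\dots,2M-1$:
>    (a) couple public copy $s$ to private copies $1,\dots,N$ in turn;
>    (b) apply $U$ to all private copies at once, which is a single controlled step.
> 3. On the first branch, invert a preparation of the uniform clock state on $\{0,\dots,2M-1\}$. On the second, invert a preparation of $\sum_k\Delta_k|k\rangle/\|\Delta\|_2$. Invert the preparation of the selector.
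> 4. Apply one step of OAA to steps 1–3.

## V. The Upper Bound

**Theorem 1.** *A Hamiltonian satisfying Eq. (3) can be simulated for time $t$ within error $\epsilon$ using*
$$O\Big(r(\tau_1)+\sqrt{\tau_\infty\,r(\nu)/p}\Big)$$
*rounds of $p$ queries, where $\nu=\tau_2^2/\tau_\infty$.*

To compare with Ref. [13], take $p=1$, $d_j=d$, $\tau_1=\tau_2=t\eta\sqrt d$ and $\tau_\infty=td\mu$. Then $r(\nu)=\nu+r_\mu$, and Lemma 1(d) below reduces the bound to Eq. (1).

For a case where the two bounds differ, start from a graph of bounded degree, attach $d$ leaves to each vertex, and let $H$ be the adjacency matrix. For $t\ge1$ and constant error, Eq. (1) gives $O(td)$. Using the row lengths in the ordinary quantum walk gives $O(\tau_\infty)$, which is also $O(td)$. However, $\tau_2^2=t^2\max_j\sum_{k\sim j}d_k=O(t^2d)$, so Theorem 1 gives $O(t\sqrt d)$ sequential queries.

The proof uses five lemmas. The first collects properties of $r$.

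**Lemma 1.** *Let $A:=\sqrt{\tau_\infty r(\nu)/p}$. The function $r$ is increasing, and*

(a) *$r(cx)\le c\,r(x)$ for $c\ge1$, so $r(x+y)\le2r(x)+2r(y)$;*

(b) *$r(x)\ge\sqrt{xL}$;*

(c) *$x(e^y-1)\le2y\,r(x)$ for $0\le y\le\log(e+L/x)$;*

(d) *$r(\Lambda^{1/4}\tau_2/\sqrt p)=O(A+r(\nu))$.*

*Proof.* Part (a) follows from $\log(e+u)\le c\log(e+u/c)$. For (b), put $u=L/x$. Since $\log(e+u)\le1+\sqrt u$, we have $r(x)/x\ge1+u/(1+\sqrt u)\ge\sqrt u$. For (c), the function $(e^y-1)/y$ is increasing, so it suffices to check the upper endpoint, where $x(e^y-1)=(e-1)x+L$.

For (d), put $x=\Lambda^{1/4}\tau_2/\sqrt p$. We have $A^2=(\tau_2^2/p)\,r(\nu)/\nu$, and
$$r(\nu)/\nu=1+(\Lambda-e)/\log\Lambda=\Omega(\Lambda^{3/4}).$$
Thus $A=\Omega(\Lambda^{1/8}x)$. If $L\le A$, then $r(x)\le x+L=O(A)$. Otherwise $L/x=\Omega(\Lambda^{1/8})$, and $r(x)=O(A+L/\log\Lambda)$. ∎

Next we show that the encoding is exact and has a small exponential moment.

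**Lemma 2.** *The step $U$, with or without a control, takes $O(1)$ rounds. Moreover,*
$$J^\dagger EJ=tH,\qquad \|E\|\le\tau_\infty,\qquad \|J^\dagger E^2e^{\theta|E|}J\|\le\sigma^2.$$

*Proof.* To implement $T$, prepare $p$ uniform list positions using $O_D$, and convert them in place to columns $k_1,\dots,k_p$ using $O_F$. Compute all the $a_{jk_i}$ in parallel. Prepare an index $i$ with amplitude proportional to $\sqrt{a_{jk_i}}$, or uniformly if these all vanish, and uncompute the values.

Now swap $k_i$ with $k_1$. The amplitude of each resulting tuple does not depend on $i$, so the index is in the uniform state and can be reset. Preparing $\mathbf u'$ then gives Eq. (4). All of this takes $O(1)$ rounds.

The operator $\hat E$ is a direct sum of blocks of dimension at most two, labelled by the unordered pair $\{(j,\mathbf u),(k,\mathbf u')\}$. The label specifies $O(p)$ oracle values, which determine the block. We compute these values, act within the block and on the ancillas of $V_\lambda$, and uncompute. Conjugating by $T$ gives $U$.

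For $H_{kj}\ne0$, Eq. (4) gives
$$\langle k|J^\dagger EJ|j\rangle=\sum_{\mathbf u,\mathbf u'}\frac{a_{jk}}{\sqrt{XY}\,(d_jd_k)^{p-1/2}}\,\frac{H_{kj}}{|H_{kj}|}\sqrt{XY}=tH_{kj},$$
and the matrix element vanishes otherwise. The bound on $\|E\|$ holds because $X,Y\le\tau_\infty$.

Since $|\hat E|$ is diagonal, so is $J^\dagger E^2e^{\theta|E|}J$. Its $j$th entry is
$$\frac1{d_j}\sum_k a_{jk}\,\mathbb E\big[Ye^{\theta\sqrt{XY}}\big],\tag{7}$$
where the expectation is over uniform $\mathbf u$ and $\mathbf u'$.

For any row $i$, let $Z=a_{iu}/p$ with $u$ uniform in $\mathcal L_i$. Then $0\le Z\le\tau_\infty/p$, $\mathbb EZ\le\tau_1/p$ and $\mathbb EZ^2\le\tau_2^2/p^2$. Put $\Sigma^2:=e^{\theta\tau_\infty/p}\tau_2^2/p$ and $g:=\tau_1+\theta\Sigma^2$. Using $e^y\le1+ye^y$ gives
$$\mathbb E[Z^2e^{\theta Z}]\le\Sigma^2/p,\qquad \mathbb E[Ze^{\theta Z}]\le g/p,\qquad \mathbb E e^{\theta Z}\le e^{\theta g/p}.$$

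Write $X=a_{jk}/p+X'$ and $Y=a_{jk}/p+Y'$. Then $X'$ and $Y'$ are independent, and each is a sum of $p-1$ independent variables of the form $Z$. It follows that
$$\mathbb Ee^{\theta X'}\le e^{\theta g},\qquad \mathbb Ee^{\theta Y'}\le e^{\theta g},\qquad \mathbb E[Y'e^{\theta Y'}]\le ge^{\theta g}.$$
Since $\sqrt{XY}\le a_{jk}/p+X'+Y'$, the expression (7) is at most
$$e^{2\theta g}\,p\,\mathbb E[Ze^{\theta Z}(Z+g)]\le e^{2\theta g}(\Sigma^2+g^2).$$
The choice of $\theta$ gives $\Sigma\le\Lambda^{1/4}\tau_2/\sqrt p\le\sigma_0\le1/\theta$. Therefore $g\le\tau_1+\Sigma\le\sigma_0$ and $\theta g\le1$. The entry is thus at most $2e^2\sigma_0^2\le\sigma^2$. ∎

Because the filters are polynomials, $G$ is an entire function. We can therefore bound its coefficients using a circle outside the unit disc.

**Lemma 3.** *We have $G(1)=e^{-iHt}$ and $\delta v\ge L/8$. For $|z|=e^\delta$,*
$$\|G(z)\|\le e^{68\delta v}\quad\text{if }\delta\le1,\qquad \|e^{v(1-z)}G(z)\|\le e^{68\delta v}\quad\text{if }\delta>1.$$

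*Proof.* Summing the series gives $f_n^\pm(1)=(1+\omega)/(1-\omega)=\pm i\cot(\pi/n)$. Hence $F_\lambda(1)=i\lambda$, and $F(1)=itH$ by Lemma 2. The bound on $\delta v$ follows from $\theta v^2\ge L$ and $v\log(e+L/\sigma)\ge L$.

On the unit circle, $\operatorname{Re}f_n^\pm(z)=\frac1n|\sum_{x=0}^{n-1}(\omega z)^x|^2\ge0$, so $\operatorname{Re}F_\lambda\ge0$ there. The polynomial $F_\lambda(z)-v(1-z)$ has degree less than $n_\lambda$. The absolute values of its coefficients sum to at most $vw_\lambda n_\lambda\le4|\lambda|$.

Let $|z|=\rho:=e^\delta$, and put $\psi(\lambda):=|\lambda|(\rho^{n_\lambda}-1)$. Comparing $z$ with $z/\rho$ gives the first bound below, and the coefficient sum gives the second:
$$-\operatorname{Re}F_\lambda(z)\le v(\rho-1)+4\psi(\lambda),\qquad |F_\lambda(z)-v(1-z)|\le4|\lambda|+4\psi(\lambda).\tag{8}$$

If $|\lambda|\le v$ then $n_\lambda=4$, and otherwise $n_\lambda\le8|\lambda|/v$. Since $8\delta/v\le\theta$,
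$$\psi(\lambda)\le|\lambda|(e^{4\delta}-1)+\frac{8\delta}v\lambda^2e^{\theta|\lambda|}.$$
Lemma 2 implies $\|J^\dagger|E|J\|\le\|EJ\|\le\sigma$. Using Lemma 1(c) and $\sigma\le r(\sigma)\le v$,
$$\|J^\dagger\psi(E)J\|\le\sigma(e^{4\delta}-1)+8\delta\sigma^2/v\le16\delta v.$$

Finally, $\|e^{-B}\|\le e^c$ whenever $-(B+B^\dagger)/2\preceq cI$. For $\delta\le1$, the first bound in Eq. (8) gives the exponent $2\delta v+64\delta v$. For $\delta>1$, the second gives $4\sigma+64\delta v\le68\delta v$. ∎

The next lemma identifies the operation performed by the circuit. Let $\mathsf S$ be the shift $|s\rangle\mapsto|s+1\rangle$ on the clock, with $\mathsf S|2M-1\rangle=0$.

**Lemma 4.** *As $N\to\infty$, the public block of step 2 of Algorithm 1 converges to $\mathbf G:=\sum_k\mathsf S^k\otimes G_k$, uniformly in $H$.*

*Proof.* Operations that involve different public copies and different private copies commute. We may therefore reorder step 2 so that all operations on private copy 1 come first, then all those on copy 2, and so on. Each private copy starts with zero amplitude and is not revisited. The public block is thus the $N$th power of the block for one copy.

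For one copy, let $x_s$ and $y_s$ be the public input and output at clock value $s$. Let $b_s$ be the private component just before that coupling, and put $\gamma=\tan(\varphi/2)$. Equation (6), followed by $U$, gives
$$x_s-y_s=\gamma^2(x_s+y_s)+2\gamma\hat J^\dagger b_s,\qquad b_{s+1}=U\big(b_s+\gamma\hat J(x_s+y_s)\big).$$
Since $b_0=0$, we have $b_s=\gamma\sum_{k=1}^sU^k\hat J(x_{s-k}+y_{s-k})$.

Define $\mathbf F:=vI+\sum_{k\ge1}\mathsf S^k\otimes F_k$. By Eq. (5) and $\gamma^2=v/(2N)$, we obtain $x-y=\mathbf F(x+y)/(2N)$. The public block is therefore
$$\big[(I+\mathbf F/2N)^{-1}(I-\mathbf F/2N)\big]^N.$$
As $\|\mathbf F\|\le4Mv$, this converges uniformly to $e^{-\mathbf F}$. Substituting $\mathsf S$ for $z$ preserves products of power series, so $e^{-\mathbf F}=\mathbf G$. ∎

It remains to bound the size of the correction and the truncation error.

**Lemma 5.** *We have $\|\Delta\|_1\le1/2$ and $\|V-e^{-iHt}\|\le2e^{-16L}$.*

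*Proof.* First let $\delta\le1$, so that $\Delta=0$. Define
$$u(y):=\sum_{k\ge0}(1-c_k)y^k=\frac{y^{M+1}(1-y^M)}{M(1-y)^2}.$$
With $\rho=e^\delta$,
$$G(1)-V=\frac1{2\pi}\int_0^{2\pi}G(\rho e^{i\phi})\,u(\rho^{-1}e^{-i\phi})\,d\phi .$$
The mean of $|1-y|^{-2}$ over $|y|=1/\rho$ is $1/(1-\rho^{-2})$. By Lemma 3, the error is at most
$$\frac{e^{68\delta v-M\delta}}{M\sinh\delta}\le e^{-332\delta v}\le e^{-16L},$$
where we used $M\delta\ge400\delta v\ge50L$.

Now let $\delta>1$, and write $e^{v(1-z)}G(z)=\sum_j\tilde G_jz^j$. These coefficients sum to $G(1)$, and Cauchy's estimate gives $\|\tilde G_j\|\le e^{68\delta v-\delta j}$.

Let $\mathsf X$ be a Poisson variable of mean $v$, so that $(\mathcal Pc)_j=\mathbb E\,c_{j+\mathsf X}$. Expanding $G(z)=e^{-v(1-z)}\sum_j\tilde G_jz^j$ gives
$$V=\sum_j\big(\mathcal P(c+\Delta)\big)_j\,\tilde G_j=\sum_j\big((\mathcal Pc)_j+\chi_j\big)\tilde G_j .$$
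The coefficient of $\tilde G_j$ is exactly 1 for $j\le M/2$, and lies in $[0,1]$ otherwise. The error is therefore at most
$$2e^{68\delta v-\delta M/2}\le2e^{-132\delta v}\le2e^{-16L}.$$

For $j\le M/2$, Markov's inequality gives
$$0\le\chi_j\le\Pr[\mathsf X>M-j]\le e^{(e-1)v-(M-j)}.$$
The operator $\mathcal P^{-1}=e^{v(1-\mathsf B)}$ has norm at most $e^{2v}$ on $\ell_1$. Hence $\|\Delta\|_1\le2e^{4v-M/2}\le1/2$. ∎

We can now prove the theorem.

*Proof of Theorem 1.* The Schur test with the vector $(\sqrt{d_j})_j$ gives $\|tH\|\le\tau_1$. If $\tau_1\le\epsilon/2$, no queries are needed. Otherwise $r(\tau_1)=\Omega(1)$, and we use Algorithm 1.

The selector probabilities are valid by Lemma 5. The matrix element of $\mathsf S^k$ between the two uniform clock states is $c_k/\sqrt2$. By Lemma 4, as $N\to\infty$ the block of steps 1–3 tends to
$$\frac1{\sqrt2}\sum_k\frac{c_k}{\sqrt2}G_k+\frac{\|\Delta\|_2}2\sum_k\frac{\Delta_k}{\|\Delta\|_2}G_k=\frac V2 .$$
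Choose $N$ so that twice the actual block is within $3e^{-16L}$ of $e^{-iHt}$. After OAA the error is at most $2\sqrt{30}\,e^{-8L}\le\epsilon$.

The algorithm uses $6M=O(v+1)$ steps, each taking $O(1)$ rounds. By Lemma 1(b),
$$\sqrt{L/\theta}\le\sqrt{L\sigma_0}+\sqrt{\frac{2\tau_\infty L}{p\log\Lambda}}\le r(\sigma_0)+\sqrt2A.$$
By Lemma 1(a), Lemma 1(d) and $\nu\le\tau_1$, we have $r(\sigma)=O(r(\tau_1)+A)$. Thus $v+1=O(r(\tau_1)+A)$, as required. ∎

## VI. The Lower Bound

The upper bound is optimal even when all lists have the same known length.

**Theorem 2.** *Let $\nu\le\tau_1\le\tau_2\le\tau_\infty$, let $\epsilon\le\min\{1,\nu\}/40$, and let $d\ge\max\{2,\tau_\infty^2/\tau_2^2\}$. For every $p$, in sufficiently large dimension, simulating all Hamiltonians with $d_j=d$ that satisfy Eq. (3) requires*
$$\Omega\Big(r(\tau_1)+\sqrt{\tau_\infty\,r(\nu)/p}\Big)$$
*rounds of $p$ queries.*

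The condition $d\ge\tau_\infty^2/\tau_2^2$ only excludes redundant bounds, because Eq. (3) implies $a_{jk}\le\sqrt d\,\tau_2$. Taking all three parameters equal to $\tau$ shows that $\Omega(r(\tau))$ rounds are needed for every $p$. This extends the query lower bound of Ref. [6] to depth, and adds the dependence on precision to the bound of Ref. [15].

We use a perfect-transfer chain [21] with copied vertices, as in Ref. [6]. Its labels are hidden, as in Ref. [15], and we analyse it by purifying the input [22,23]. The additional idea is to track both the first and the last label on which the algorithm holds information. A simulation must find each new label and also erase the old one, so each edge costs two parallel searches [24].

Rescale so that $t=1$. Fix positive integers $m,K,D,\zeta$ with $2KD\le d$, and an angle $0<\alpha\le\pi/2$. The basis states $|i,y,c\rangle$ have a layer $0\le i\le m$, a label $y=(u,z)\in[D]\times\{0,1\}^\zeta$, and a copy number $c\in[K]$. There are also isolated states, one of which we call $|\star\rangle$.

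The input consists of independent uniform labels $x_i=(u_i,z_i)$, one for each layer. With $|e_i\rangle:=K^{-1/2}\sum_c|i,x_i,c\rangle$, let
$$H=\alpha\sum_{i=0}^{m-1}\sqrt{(i+1)(m-i)}\,\big(|e_{i+1}\rangle\langle e_i|+|e_i\rangle\langle e_{i+1}|\big).$$
Each row has at most $2K$ nonzero entries, each at most $\alpha m/K$. On the span of the $|e_i\rangle$, this is $2\alpha$ times the $x$ component of a spin $m/2$. Therefore
$$|\langle e_m|e^{-iH}|e_0\rangle|=\sin^m\alpha .$$
Rounding the entries down to sufficiently many bits changes this amplitude by an arbitrarily small amount.

The position oracle for row $(i,y,c)$ acts in two stages. First, a fixed permutation maps the $d$ list positions to the columns $(i\pm1,(u,0),c')$ and to isolated padding columns. Second, if $y=x_i$, then in any column $(i',(u,z),c')$ with $i'=i\pm1$ and $u=u_{i'}$, it replaces $z$ by $z\oplus z_{i'}$. The resulting list contains all the nonzero entries.

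Absorb the fixed permutations, and Hadamard transforms on the XOR targets, into the algorithm. Every call to $O_F$ or $O_H$ is then diagonal, and has the following property.

$(*)$ On a basis state, a call either is trivial or names a layer $i$, a label $y$, an adjacent layer $i'$ and a value $u\in[D]$. It applies a sign that depends only on $x_i$ and $x_{i'}$, and that equals $+1$ unless $x_i=y$ and $u_{i'}=u$.

We hold each $x_i$ in a purifying register, and let $P_i$ now denote the projector onto its uniform state. Let $\Pi_\emptyset:=\prod_iP_i$. For $a\le b$, let $\Pi_{ab}$ project onto the sector where $a$ is the first and $b$ is the last register orthogonal to the uniform state. These projectors sum to the identity, and commute with the algorithm's own unitaries. Put
$$\beta:=\sqrt{p/D},\qquad \xi:=\sqrt{p/2^\zeta}.$$

**Lemma 6.** *Let $O$ be a round of $p$ calls. If $|a-a'|\le1$ and $|b-b'|\le1$, then*
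$$\|\Pi_{a'b'}O\Pi_{ab}\|\le(2\beta)^{|a-a'|+|b-b'|}.$$
*Otherwise $\|\Pi_{a'b'}O\Pi_{ab}\|\le2\xi$. In addition, $\|(O-I)\Pi_\emptyset\|\le2\xi$.*

*Proof.* The round is block diagonal in the query registers, so we may fix their basis state. Then $O$ is a function of $x_0,\dots,x_m$ with values $\pm1$.

For the first claim we may assume $p<D$, since it is trivial otherwise. Let $\mathcal U_i$ be the set of values in $[D]$ named for layer $i$, either directly or as part of a label. Then $|\mathcal U_i|\le p$. By $(*)$, $O$ does not change when $x_i$ varies among labels with $u_i\notin\mathcal U_i$.

Let $\partial_iO$ be $O$ minus its value with $x_i$ fixed to one such label. The subtracted term acts trivially on register $i$. It therefore contributes nothing between $P_i$ and $I-P_i$. Also, $\partial_iO$ is supported on the projector $Q_i$ onto $u_i\in\mathcal U_i$, and $\|Q_iP_i\|\le\beta$.

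If $a\ne a'$, then register $\min\{a,a'\}$ has $P_i$ on one side of $O$ and $I-P_i$ on the other. If $b\ne b'$, the same holds for register $\max\{b,b'\}$. When both occur, the two registers are distinct. Apply $\partial_i$ for each such register. Each application at most doubles the norm and supplies a factor $\|Q_iP_i\|$. This proves the first claim.

Next suppose $b'\ge b+2$. Let $O^\circ$ omit the calls whose first named layer exceeds $b$. In the range of $\Pi_{ab}$ the registers beyond $b$ are uniform, so the probability that any omitted call names the correct label is at most $\xi^2$. Hence $\|(O-O^\circ)\Pi_{ab}\|\le2\xi$. Since $O^\circ$ acts trivially beyond register $b+1$, we have $\Pi_{a'b'}O^\circ\Pi_{ab}=0$.

The case $a'\le a-2$ is symmetric, and the other two cases follow from $O=O^\dagger$. Omitting every call gives the statement for $\Pi_\emptyset$. ∎

Summing over the possible sequences of sectors now bounds the transition amplitude.

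**Lemma 7.** *Suppose $\sin^m\alpha\ge3\epsilon$. For sufficiently large $\zeta=O(L+\log(pmD))$, any simulation of this family within error $\epsilon$ uses*
$$R\ge\max\Big\{m,\ \frac{m\sqrt{\sin\alpha}}{16\beta}\Big\}$$
*rounds.*

*Proof.* We may assume $R\le m+m/\beta$. Let $\mathcal A_x$ be a unitary purification of the algorithm on input $x$, and let $\mathcal E_x$ be its channel. Define
$$g:=\mathbb E_x\,\langle e_m|\,\mathcal E_x(|e_0\rangle\langle\star|)\,|\star\rangle .$$
The ideal evolution fixes $|\star\rangle$, so $|g|\ge\sin^m\alpha-\epsilon$.

Let $\mathcal A$ be $\mathcal A_x$ controlled on the purifying registers, and let $\mathcal Z$ be the number of inputs. Then $g=\langle\Psi_{\rm out}|\mathcal A|\Psi_{\rm in}\rangle$, where
$$|\Psi_{\rm in}\rangle=\mathcal Z^{-1/2}\sum_x|x\rangle|e_0,0\rangle,\qquad |\Psi_{\rm out}\rangle=\mathcal Z^{-1/2}\sum_x|x\rangle\,(|e_m\rangle\langle\star|\otimes I)\,\mathcal A_x|\star,0\rangle .$$
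Both vectors have norm at most 1. The first is within $\xi$ of the sector $(0,0)$. In the second, the last claim of Lemma 6 allows us to replace $\mathcal A_x|\star,0\rangle$ by a vector independent of $x$, with total error at most $2R\xi$. Thus $|\Psi_{\rm out}\rangle$ is within $(2R+1)\xi$ of the sector $(m,m)$.

From each round, delete the blocks in which $a$ or $b$ changes by two or more, and those that enter or leave $\Pi_\emptyset$. This changes each round by $O(m^4\xi)$. Choose $\zeta$ so that all these errors together, which are $O(Rm^4\xi)$, and the rounding of the entries amount to at most $\epsilon/2$.

Now expand the amplitude as a sum over sequences of sectors. Each sequence is a pair of walks from $0$ to $m$, with $R$ steps in $\{-1,0,1\}$. Give each walk the weight $(2\beta)^{\text{number of nonzero steps}}$, and let $W$ be the total weight of all such walks. By Lemma 6,
$$W^2\ge\sin^m\alpha-\tfrac32\epsilon\ge\tfrac12\sin^m\alpha .$$

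If $R<m$ then $W=0$, so $R\ge m$. For any $y\ge1$,
$$W\le y^{-m}\big(1+2\beta(y+1/y)\big)^R\le y^{-m}e^{4\beta yR}.$$
If $4\beta R>m$, the lemma already holds. Otherwise take $y=m/(4\beta R)$, which gives $W\le(4e\beta R/m)^m$. It follows that $(4e\beta R/m)^2\ge\frac12\sin\alpha$, and the lemma follows because $4\sqrt2\,e<16$. ∎

*Proof of Theorem 2.* Fix $K$ and a bound $h$ on the entries. Put $\tau_0:=Kh$ and $D:=\lfloor d/2K\rfloor$, and suppose that $\epsilon\le\min\{1,\tau_0\}/5$.

Let $\alpha_m:=\min\{\pi/2,\tau_0/m\}$, which ensures that the entries are at most $h$. Choose the largest $m$ with $\sin^m\alpha_m\ge3\epsilon$. This exists, since $m=1$ satisfies the condition and the left side tends to zero.

The condition fails for $m'=m+1$. Using $\sin\alpha\ge2\alpha/\pi$, this implies
$$m'>\frac{2\tau_0}\pi,\qquad m'\log\frac{\pi m'}{2\tau_0}>L-\log3\ge\frac L4 .$$
Either $m'\ge L$, or the logarithm is at most $\log(e+\pi L/2\tau_0)$. In both cases $m=\Omega(r(\tau_0))$. Also $m\alpha_m\ge\tau_0/2$. Lemma 7 therefore gives
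$$R=\Omega\Big(r(\tau_0)+\sqrt{D\tau_0\,r(\tau_0)/p}\Big).\tag{9}$$

For these instances, the three left sides of Eq. (3) are at most $2Kh$, $2Kdh^2$ and $dh$. We make two choices of $K$ and $h$.

First take $K=\lfloor d/2\rfloor$ and $h=\tau_1/d$. Every $a_{jk}$ is then at most $\tau_1$, so Eq. (3) holds. Since $\tau_0\ge\tau_1/3$, Eq. (9) gives $R=\Omega(r(\tau_1))$.

Second, let $K_0:=d\tau_2^2/\tau_\infty^2$, which lies in $[1,d]$. Take $K=\max\{1,\lfloor K_0/2\rfloor\}$ and $h=\tau_\infty/(2d)$. Then $2K\le d$ and $K_0/4\le K\le K_0$. The three left sides are at most $\nu$, $\tau_2^2/2$ and $\tau_\infty/2$, so Eq. (3) holds. Moreover, $\tau_0\ge\nu/8$ and $D\tau_0\ge dh/4=\tau_\infty/8$. Equation (9) then gives $R=\Omega(\sqrt{\tau_\infty r(\nu)/p})$.

In both cases $\epsilon\le\min\{1,\tau_0\}/5$, as was assumed. The larger of the two bounds proves the theorem. ∎

## VII. Conclusions

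We have determined the number of query rounds needed for sparse Hamiltonian simulation, up to a constant factor, as a function of three row averages, the precision and the number of parallel queries. The result contains the optimal sequential bound of Ref. [13] as a special case, and improves on it for irregular Hamiltonians. At constant error and $\nu\ge1$, parallel queries give a speedup of $\sqrt p$ until $p$ reaches $(\tau_2/\tau_1)^2$, and no further speedup is possible beyond that.

Lemmas 3–5 use the encoding only through the properties in Lemma 2. They therefore apply to any other encoding whose eigenvalues are cheap to compute and whose exponential moment can be bounded.

Like Ref. [7], we have counted queries and not additional gates. A gate-efficient version would require a fast implementation of the $N$ couplings, for which the methods of Refs. [11,13] are a natural starting point. It also remains open whether the factor $\log\log d$ is necessary when the row lengths are not supplied.
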